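\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bydef}{\coloneqq}

\title{Short proofs for self-attracting self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hammond and Helmuth proved two theorems about self-avoiding walk on
  $\Z^d$ with a weak reward for adjacent parallel edges: the
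  connective constant exists, and for spread-out steps in $d\ge5$ the
  critical two-point function has Gaussian decay. We give short,
  self-contained proofs of both. For the first, we show that the
  partition function is submultiplicative up to a factor of two. For
  the second, we obtain the lace expansion from a telescoping sum and
  analyse it with a single local limit theorem. The resulting
  estimates are uniform in the attraction and somewhat sharper than
  the original ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model definition}

Let $d\ge2$, and let $o$ be the origin of $\Z^d$. Call a function
\emph{symmetric} if it is unchanged by permutations and sign changes
of the coordinates. Fix a symmetric probability distribution $D$ on
$\Z^d$ with $p\bydef D(e_1)>0$, where $e_1=(1,0,\dots,0)$.

A \emph{walk} of length $|\omega|=n$ is a sequence
$\omega=(\omega_0,\dots,\omega_n)$ in $\Z^d$. Its \emph{edges} are the
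pairs $\{\omega_{i-1},\omega_i\}$, and it is \emph{self-avoiding} if
its vertices are distinct. Two edges are \emph{adjacent} if they are
opposite sides of a unit square of $\Z^d$, and $\adj(\omega)$ is the
number of unordered pairs of adjacent edges of $\omega$. For
$\kappa\ge0$, the \emph{attracting self-avoiding walk}
($\kappa$-ASAW) of Hammond and Helmuth~\cite{HH} is defined by the
weights
\begin{equation}
  \W(\omega)\bydef\ind{\omega\text{ is self-avoiding}}\,
  (1+\kappa)^{\adj(\omega)}\prod_{i=1}^{|\omega|}D(\omega_i-\omega_{i-1}).
\end{equation}
Write $c_n(x)$ for the total weight of $n$-step walks from $o$ to $x$,
and $c_n\bydef\sum_xc_n(x)$.

\subsection{The effect of the attraction}

When $\kappa=0$, cutting a walk in two and ignoring the interaction
between the pieces can only increase its weight. This gives
$c_{m+n}\le c_mc_n$, and it also underlies the estimates used in the
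lace expansion. When $\kappa>0$ the pieces may attract each other, so
the inequality fails for individual walks. One has to show that it
survives, approximately, after summing over one of the pieces.

\section{Results}

Throughout the paper we assume $0\le\kappa\le\kappa_0$, where
$\kappa_0=\kappa_0(D)>0$ is given by
\begin{equation}\label{eq:kappa}
  (1+\kappa_0)^{8(d-1)}=1+p^2/8.
\end{equation}
The two theorems below contain the two main results of~\cite{HH},
which are Theorems~2.1 and~2.3 there.

\subsection{The connective constant}

\begin{theorem}\label{thm:cc}
  Let $d\ge2$. Then $c_{m+n}\le2c_mc_n$ for all $m,n\ge0$.
  Consequently $\mu\bydef\lim_{n\to\infty}c_n^{1/n}$ exists, and
  $c_n\ge\mu^n/2$ for all $n$.
\end{theorem}

\subsection{Mean-field behaviour}

The \emph{two-point function}, \emph{susceptibility} and
\emph{critical point} are
\[
  G_z(x)\bydef\sum_{n\ge0}c_n(x)z^n,\qquad
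  \chi(z)\bydef\sum_xG_z(x),\qquad
  z_c\bydef\sup\{z\ge0\mid\chi(z)<\infty\}.
\]

\begin{definition}\label{def:so}
  Let $h\colon\R^d\to[0,\infty)$ be bounded, symmetric, supported in
  $[-1,1]^d$, and continuous and positive at $0$. For large $L$, the
  \emph{spread-out} distribution with profile $h$ and parameter $L$
  has $D(o)=0$ and $D(x)\propto h(x/L)$ for $x\ne o$.
\end{definition}

This includes the piecewise continuous profiles used in~\cite{HH}. Let
$|x|$ be the Euclidean norm, and put
\[
  \mnorm x\bydef\max\{|x|,1\},\qquad
  \sigma^2\bydef\sum_x|x|^2D(x),\qquad
  a_d\bydef\frac{d\,\Gamma(d/2-1)}{2\pi^{d/2}}.
\]

\begin{theorem}\label{thm:mf}
  Let $d\ge5$. There is an $L_0=L_0(d,h)$ with the following property.
  If $D$ is spread-out with parameter $L\ge L_0$ and
  $0\le\kappa\le\kappa_0$, then there is a number $A=1+O(L^{-d})$ such
  that, for all $\alpha>0$ and $x\in\Z^d$,
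  \begin{equation}\label{eq:mf}
    G_{z_c}(x)=\frac{a_d}{\sigma^2\mnorm x^{d-2}}
    \left(A+O\left(\frac{L^2}{\mnorm x^{2-\alpha}}\right)\right).
  \end{equation}
  The implicit constants depend only on $d$, $h$ and $\alpha$.
\end{theorem}

The statement in~\cite{HH} has $1+O(L^{\alpha-2})$ in place of $A$,
and allows its constants to depend on $\kappa$.

\subsection{Main ideas}

Suppose that a walk $\omega$ continues a walk $\eta$. Wherever
$\omega$ is rewarded for running alongside $\eta$, it can be
\emph{flipped} so that it makes a detour through $\eta$. The flipped
walks become available once $\eta$ is forgotten, and for small
$\kappa$ they compensate for the lost rewards. This is the central
idea of~\cite{HH}. Since flips lengthen the walk, they yield there an
inequality between generating functions rather than between the
numbers $c_n$.

We observe that the compensation is still sufficient if every flip is
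discounted by a factor $1/4$. Two additional steps increase $c_n$ by a
factor of at most $1+O(\kappa)$, so the discount pays for the change
of length. Theorem~\ref{thm:cc} follows at once.

For Theorem~\ref{thm:mf} we telescope the interaction between $\omega$
and $\eta$. This gives a linear recursion, which converges because its
kernel contracts one explicit function. The outcome is that $G_z$ is a
multiple of $\sum_n\theta^nJ^{*n}$, where $0<\theta<1$ and $J$ is a
signed kernel close to $D$. We prove a local limit theorem that is
uniform over all such kernels. Summed over $n$, it starts a bootstrap
argument, closes it, and identifies the asymptotics at $z_c$.

\subsection{Discussion}

Ueltschi~\cite{U} introduced the strategy of playing attraction
against self-avoidance. For a vertex attraction and regular step
distributions of infinite range he proved submultiplicativity and
diffusive behaviour. Hammond and Helmuth treated bounded steps. They
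obtain the connective constant from a multivalued version of the
Hammersley--Welsh unfolding~\cite{HW}, and the divergence of $\chi$
from a differential inequality on tori. For the two-point function
they use the graphs and laces of Brydges and Spencer~\cite{BS},
followed by the analysis of Hara, van der Hofstad and
Slade~\cite{HHS}. Of these ingredients we keep the flips:
Lemma~\ref{lem:flip} is their argument with the discount inserted, and
Corollary~\ref{cor:asm} is a form of their averaged
submultiplicativity. The bound $c_{m+n}\le2c_mc_n$ replaces both the
unfolding and the differential inequality.

Our expansion adapts the inclusion--exclusion derivation for
$\kappa=0$~\cite[Section~5.1]{MS}; see~\cite{vdHH} for another
expansion based on forgetting the past. The bootstrap in $x$-space,
and the bound on the expansion by a cube of two-point functions, go
back to~\cite{HHS}. Majorants that level off at distance $L$, as ours
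does, appear in~\cite{CS}.

The analysis of~\cite{HHS} has been simplified before. For weakly
self-avoiding walk see \cite{BHK,S}. The closest work is that of Liu
and Slade~\cite{LS1,LS2}. For spread-out models they take the
expansion and its bounds as hypotheses, compare $G_z$ with a tuned
spread-out Green function, compare the latter at criticality with the
nearest-neighbour Green function, and then use the known asymptotics
of that function. Here Proposition~\ref{prop:llt} replaces the three
analytic steps, and it gives the error term in~\eqref{eq:mf} uniformly
in $L$. Like Liu and Slade, we estimate high derivatives of Fourier
transforms in integral norms. Summing a local limit theorem is the
classical route to Green function asymptotics~\cite[Chapter~4]{LL},
and Hara~\cite{Hara} used a continuous-time version for signed
kernels. The recent method of~\cite{DMPS} needs no expansion, but it
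gives an upper bound of order $|x|^{2-d+\varepsilon}$ rather than
asymptotics.

No result from these works is used below. We rely only on Fekete's
subadditivity lemma, Fourier inversion and Parseval's identity.

\section{Memories and flips}

\subsection{Conventions}

We write $\omega\colon u\to x$ if $\omega$ starts at $u$ and ends at
$x$, and $\circ$ for concatenation. Deleting the last vertex of
$\omega$ leaves $\omega^-$, and $v\in\omega^-$ means that $v$ is one
of the remaining vertices. The indicator of $\{o\}$ is $\delta$, and
$*$ is convolution on $\Z^d$.

A \emph{memory} is a self-avoiding walk $\eta$. Its last vertex is
always called $u$. For a walk $\omega$ starting at $u$, a
\emph{contact} is a pair $(e,e')$ of adjacent edges with $e$ in
$\omega$ and $e'$ in $\eta$. Put
\[
  I(\eta,\omega)\bydef\ind{\eta\circ\omega\text{ is self-avoiding}}
  (1+\kappa)^{\#\text{contacts}},\qquad
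  \W(\omega;\eta)\bydef\W(\omega)I(\eta,\omega).
\]
Then
\begin{equation}\label{eq:chain}
  \W(\eta\circ\omega)=\W(\eta)\W(\omega;\eta),\qquad
  \W(\gamma\circ\omega;\eta)=\W(\gamma;\eta)\W(\omega;\eta\circ\gamma),
\end{equation}
where both sides of the second identity are zero unless
$\eta\circ\gamma$ is self-avoiding. A subscript $z$ on $\W$ indicates
an additional factor $z$ for each step of the first argument.

Let $\Lambda\bydef(1+\kappa)^{2d-2}$. By~\eqref{eq:kappa},
$\Lambda^4\le1+p^2/8$; in particular $\Lambda\le1.1$ and
$\Lambda-1\le p^2$. An edge is adjacent to at most $2d-2$ others, so
for $|\omega|=n\ge1$,
\begin{equation}\label{eq:step}
  \W(\omega)\le\Lambda D(\omega_n-\omega_{n-1})\W(\omega^-).
\end{equation}
Summing and iterating gives
\begin{equation}\label{eq:crude}
  c_{n+j}\le\Lambda^jc_n,\qquad c_n(x)\le\Lambda^nD^{*n}(x).
\end{equation}

\subsection{Discounted flips}

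\begin{lemma}\label{lem:flip}
  For every memory $\eta$, $n\ge0$ and $x\in\Z^d$,
  \[
    \sum_{\omega\colon u\to x,\ |\omega|=n}\W(\omega;\eta)
    \le\Lambda\sum_{j\ge0}4^{-j}c_{n+2j}(x-u).
  \]
\end{lemma}

\begin{proof}
  Fix $\omega$ such that $\eta\circ\omega$ is self-avoiding. Discard
  the contacts $(e,e')$ in which $e'$ is the last edge of $\eta$;
  there are at most $2d-2$ of these. In each remaining contact both
  endpoints of $e'$ lie in $\eta^-$, and hence not on $\omega$.

  Say that two contacts \emph{clash} if they use the same edge of
  $\omega$, or if their edges of $\eta$ share a vertex. An edge of
  $\eta$ meets at most three edges of $\eta$, itself included, so a
  contact clashes with at most $4(2d-2)$ contacts, itself included.
  Choose a maximal set $S=S(\omega)$ of remaining contacts, no two of
  which clash. By maximality there are at most $(2d-2)(1+4|S|)$
  contacts in all, so
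  \begin{equation}\label{eq:I}
    I(\eta,\omega)\le\Lambda^{1+4|S|}\le\Lambda(1+p^2/8)^{|S|}.
  \end{equation}

  For $B\subset S$, form $\omega_B$ as follows. For each $(e,e')\in B$,
  replace the step $(a,b)$ of $\omega$ along $e$ by the path
  $(a,a',b',b)$ around the other three sides of the square, where
  $e'=\{a',b'\}$. The inserted vertices are distinct and do not lie on
  $\omega$, so $\omega_B\colon u\to x$ is self-avoiding and has length
  $n+2|B|$. Each replacement multiplies the product of step
  probabilities by $p^2$ and destroys at most $2d-2$ adjacent pairs.
  Thus $\W(\omega_B)\ge(p^2/\Lambda)^{|B|}\W(\omega)$. Since
  $\Lambda\le2$, \eqref{eq:I} gives
  \[
    \W(\omega;\eta)\le\Lambda\sum_{B\subset S}(p^2/8)^{|B|}\W(\omega)
    \le\Lambda\sum_{B\subset S}4^{-|B|}\W(\omega_B).
  \]
  Erasing from $\omega_B$ the vertices that lie in $\eta^-$ recovers
  $\omega$, and the erased vertices and their positions determine $B$.
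  So $(\omega,B)\mapsto\omega_B$ is injective, and summing over
  $\omega$ proves the lemma.
\end{proof}

Define $G^\eta_z(x)\bydef\sum_{\omega\colon u\to x}\W_z(\omega;\eta)$.

\begin{corollary}\label{cor:asm}
  If $z\ge3/4$, then $G_z^\eta(x)\le2G_z(x-u)$ for every memory $\eta$.
\end{corollary}

\begin{proof}
  Multiply the bound of Lemma~\ref{lem:flip} by $z^n$ and sum over
  $n$. The result is at most $\Lambda\sum_j(2z)^{-2j}G_z(x-u)$, and
  $\Lambda\sum_j(2z)^{-2j}\le9\Lambda/5\le2$.
\end{proof}

\section{The connective constant: proof of Theorem~\ref{thm:cc}}

Split a walk of length $m+n$ after $m$ steps. By~\eqref{eq:chain},
Lemma~\ref{lem:flip} and~\eqref{eq:crude},
\[
  c_{m+n}\le c_m\,\Lambda\sum_{j\ge0}4^{-j}c_{n+2j}
  \le\frac{\Lambda}{1-\Lambda^2/4}\,c_mc_n\le2c_mc_n.
\]
Also $p^n\le c_n\le\Lambda^n$. Fekete's lemma, applied to the
subadditive sequence $\log(2c_n)$, shows that $c_n^{1/n}$ converges to
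$\mu=\inf_{n\ge1}(2c_n)^{1/n}$. \qed

\medskip
As $p\le\mu\le\Lambda$ and $c_n\ge\mu^n/2$, we have also shown that
\begin{equation}\label{eq:zc}
  3/4<z_c=1/\mu<\infty,\qquad\lim_{z\uparrow z_c}\chi(z)=\infty.
\end{equation}

\section{A lace expansion by telescoping}

From now on $d\ge5$, $D$ is spread-out, and $L$ is large. Constants
$c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$,
depend only on $d$, $h$ and any exponent in the estimate, unless we
say otherwise. By Definition~\ref{def:so},
\begin{equation}\label{eq:D}
  cL^{-d}\ind{0<\|x\|_\infty\le cL}\le D(x)\le CL^{-d}\ind{\|x\|_\infty\le L}.
\end{equation}
Hence $p\asymp L^{-d}$ and $\sigma^2\asymp L^2$. Our majorant for
$G_z$ is built from
\[
  \jb x\bydef1+|x|/L,\qquad f(x)\bydef L^{-d}\jb x^{2-d},\qquad
  g\bydef\delta+f.
\]
Powers such as $f^2$ are pointwise. We often use that
$\sum_x\jb x^{-\rho}\lesssim L^d$ for $\rho>d$.

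\subsection{Derivation of the recursion}

For a memory $\eta$ and a self-avoiding walk $\gamma$ that starts at
$u$ and has at least one step, set
\[
  K(\eta,\gamma)\bydef\W_z(\gamma)\bigl(I(\eta,\gamma)-I(\eta,\gamma^-)\bigr).
\]
For all other memories $\gamma$ set $K(\eta,\gamma)\bydef0$. Let
$r(x)\bydef\delta(x)+p^2\ind{\|x\|_\infty=1}$.

\begin{lemma}\label{lem:rec}
  Let $0\le z<z_c$. For every memory $\eta$,
  \begin{equation}\label{eq:rec}
    G_z^\eta(x)=G_z(x-u)+\sum_\gamma K(\eta,\gamma)G_z^\gamma(x).
  \end{equation}
  Moreover, if $\gamma\colon u\to u'$ has at least one step, then
  \begin{equation}\label{eq:K}
    |K(\eta,\gamma)|\le\W_z(\gamma)I(\eta,\gamma^-)\sum_{v\in\eta^-}r(u'-v).
  \end{equation}
\end{lemma}

\begin{proof}
  We have
  $I(\eta,\omega)=1+\sum_\gamma(I(\eta,\gamma)-I(\eta,\gamma^-))$,
  where $\gamma$ runs over the initial segments of $\omega$ of
  positive length. Multiply by $\W_z(\omega)$ and sum over
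  $\omega\colon u\to x$. In the term indexed by $\gamma$, write
  $\omega=\gamma\circ\omega'$ and
  $\W_z(\omega)=\W_z(\gamma)\W_z(\omega';\gamma)$. This
  gives~\eqref{eq:rec}. The sums converge absolutely because
  $I(\eta,\cdot)\le\Lambda^{|\eta|}$ and $\sum_nnc_nz^n<\infty$.

  For~\eqref{eq:K} we may assume that $\eta\circ\gamma^-$ is
  self-avoiding, since otherwise $K(\eta,\gamma)=0$. If $u'\in\eta^-$,
  then $I(\eta,\gamma)=0$ and the term $v=u'$ suffices. If not, then
  $1\le I(\eta,\gamma)/I(\eta,\gamma^-)\le\Lambda\le1+p^2$. This ratio
  differs from $1$ only if the last edge of $\gamma$ is adjacent to an
  edge of $\eta$. Such an edge has an endpoint $v\in\eta^-$, and
  $\|u'-v\|_\infty=1$.
\end{proof}

\subsection{Diagrammatic bounds}

\begin{proposition}\label{prop:pi}
  Let $M\ge1$, and let $L$ be sufficiently large in terms of $d,h,M$.
  Suppose that $3/4\le z<z_c$ and $G_z\le\delta+Mf$. Then there is a
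  symmetric function $\Pi$ such that
  \begin{equation}\label{eq:lace}
    G_z=\delta+(zD+\Pi)*G_z,\qquad
    |\Pi|\le C(d,h,M)\,(L^{-d}\delta+f^3).
  \end{equation}
\end{proposition}

\begin{proof}
  In this proof constants may depend on $M$. As
  $zp\le G_z(e_1)\le ML^{-d}$, we have $z\lesssim1$. Since
  $f(x+y)\lesssim f(x)$ for $\|y\|_\infty\le L$, and
  $p^2\lesssim L^{-2d}$,
  \begin{equation}\label{eq:easy}
    D*g\lesssim f,\qquad r\lesssim\delta+f^2,\qquad r*g\lesssim g.
  \end{equation}
  Next, $\sum_yf(y)^2\lesssim L^{-d}$ because $d>4$, and one of $|y|$
  and $|x-y|$ is always at least $|x|/2$. Therefore
  \begin{equation}\label{eq:bubble}
    f^2*f^2\lesssim L^{-d}f^2,\qquad g^2*f^2\lesssim f^2.
  \end{equation}

  \emph{Step 1: walks through a given vertex.} We claim that for every
  memory $\eta$ and all $u',v'\in\Z^d$,
  \begin{equation}\label{eq:marked}
    \sum_{\gamma\colon u\to u',\ v'\in\gamma^-}|K(\eta,\gamma)|
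    \lesssim g(v'-u)f(u'-v')\sum_{v\in\eta^-}r(u'-v).
  \end{equation}
  Write $\gamma^-=\gamma^1\circ\gamma^2$ with $\gamma^1\colon u\to v'$
  and $\gamma^2\colon v'\to y$. By~\eqref{eq:step}
  and~\eqref{eq:chain},
  \[
    \W_z(\gamma)I(\eta,\gamma^-)\le
    \Lambda\,\W_z(\gamma^1;\eta)\,\W_z(\gamma^2;\eta\circ\gamma^1)\,zD(u'-y).
  \]
  Sum over $\gamma^2$, then $\gamma^1$, then $y$, using
  Corollary~\ref{cor:asm} twice. The result is at most
  $4\Lambda G_z(v'-u)\,(zD*G_z)(u'-v')\lesssim g(v'-u)f(u'-v')$.
  With~\eqref{eq:K}, this proves~\eqref{eq:marked}.

  \emph{Step 2: a contraction.} Let $|K|$ act on non-negative
  functions of a memory by
  $|K|F(\eta)\bydef\sum_\gamma|K(\eta,\gamma)|F(\gamma)$. Define
  \[
    F_0(\eta)\bydef\delta(u),\qquad
    F_1(\eta)\bydef f(u)\sum_{v\in\eta^-}r(v),\qquad
    F_2(\eta)\bydef g(u)\sum_{v\in\eta^-}f(v)^2.
  \]
  We show that, for a constant $C_1\ge1$,
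  \begin{equation}\label{eq:three}
    |K|F_0\le C_1F_1,\qquad|K|F_1\le C_1F_2,\qquad
    |K|F_2\le C_1L^{-d/2}(F_1+F_2).
  \end{equation}
  The first bound is~\eqref{eq:marked} with $u'=o$ and $v'=u$. For the
  second, \eqref{eq:marked} gives
  \[
    |K|F_1(\eta)\lesssim\sum_{v\in\eta^-}\sum_{u',v'}
    r(u'-v)\,g(v'-u)f(u'-v')\,f(u')r(v').
  \]
  In each non-zero term $\|u'-v\|_\infty\le1$ and $\|v'\|_\infty\le1$,
  so both factors $f$ are $O(f(v))$. The inner sum is thus
  $O(f(v)^2(r*g)(u))=O(f(v)^2g(u))$, as required. For the third,
  \eqref{eq:marked} gives
  \[
    |K|F_2(\eta)\lesssim\sum_{v\in\eta^-}\sum_{u'}r(u'-v)g(u')
    \sum_{v'}\bigl[g(v'-u)f(v')\bigr]\bigl[f(u'-v')f(v')\bigr].
  \]
  By Cauchy--Schwarz and~\eqref{eq:bubble}, the sum over $v'$ is
  $O(L^{-d/2}f(u)f(u'))$. Since $gf\le\delta+f^2$, we have
  $\sum_{u'}r(u'-v)g(u')f(u')\lesssim r(v)+f(v)^2$. As $f(u)\le g(u)$,
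  this proves~\eqref{eq:three}.

  Put $F\bydef F_1+4C_1F_2$. If $L^{d/2}\ge16C_1^2$,
  then~\eqref{eq:three} implies $|K|F\le F/2$. Hence
  \begin{equation}\label{eq:contract}
    |K|^NF_0\lesssim2^{-N}(F_1+F_2),\qquad N\ge1.
  \end{equation}

  \emph{Step 3: iteration.} With $\gamma_0=(o,y)$, define
  \[
    \Pi_N(x)\bydef\sum_yzD(y)
    \sum_{\substack{\gamma_1,\dots,\gamma_N\\ \gamma_N\text{ ends at }x}}
    \ \prod_{i=1}^NK(\gamma_{i-1},\gamma_i),
  \]
  and let $P_N(x)$ be the same sum with $|K|$ in place of $K$.
  Translate by $-x$ and apply~\eqref{eq:contract} to the one-step
  memory $(-x,y-x)$. By~\eqref{eq:easy},
  \begin{align*}
    P_N(x)&\lesssim2^{-N}\sum_yD(y)\bigl(f(y-x)r(x)+g(y-x)f(x)^2\bigr)\\
    &\lesssim2^{-N}\bigl(L^{-d}\delta(x)+f(x)^3\bigr).
  \end{align*}
  So $\Pi\bydef\sum_{N\ge1}\Pi_N$ obeys the bound in~\eqref{eq:lace},
  and it is symmetric by construction. Separating the first step of a
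  walk gives $G_z(x)=\delta(x)+\sum_yzD(y)G_z^{(o,y)}(x)$.
  Substituting~\eqref{eq:rec} into this $N$ times, and bounding the
  remainder by Corollary~\ref{cor:asm}, yields
  \[
    \bigl|G_z-\delta-(zD+\Pi_1+\dots+\Pi_{N-1})*G_z\bigr|\le2P_N*G_z.
  \]
  The right-hand side tends to zero as $N\to\infty$.
\end{proof}

\subsection{Proof of Gaussian decay}

\begin{definition}
  A function $J\colon\Z^d\to\R$ is \emph{admissible} if it is
  symmetric, $\sum_xJ(x)=1$, and $|J-D|\le L^df^3$.
\end{definition}

Note that $L^df(x)^3=L^{-2d}\jb x^{-3(d-2)}$ and $3(d-2)\ge d+4$. For
admissible $J$ we therefore have
\begin{equation}\label{eq:s}
  s^2\bydef\sum_x|x|^2J(x)=\sigma^2\bigl(1+O(L^{-d})\bigr).
\end{equation}
The corresponding Gaussian density is
\begin{equation}\label{eq:q}
  q_t(x)\bydef\Bigl(\frac d{2\pi s^2t}\Bigr)^{d/2}
  \exp\Bigl(-\frac{d|x|^2}{2s^2t}\Bigr)\lesssim(L\sqrt t+|x|)^{-d},
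  \qquad t>0.
\end{equation}
The following local limit theorem is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:llt}
  Let $L$ be sufficiently large in terms of $d$ and $h$. For all
  admissible $J$, $0<\alpha\le2$, $n\ge1$ and $x\in\Z^d$,
  \[
    |J^{*n}(x)-q_n(x)|\lesssim n^{\alpha/2-1}(L\sqrt n+|x|)^{-d}.
  \]
\end{proposition}

Splitting the sum at $n=\jb x^2$ shows that
\begin{equation}\label{eq:sum}
  \sum_{n\ge1}n^{\alpha/2-1}(L\sqrt n+|x|)^{-d}\lesssim L^{-d}\jb x^{\alpha-d}.
\end{equation}
Taking $\alpha=2$ and using~\eqref{eq:q}, we obtain a constant
$M_0=M_0(d,h)\ge1$ such that
\begin{equation}\label{eq:M0}
  \sum_{n\ge1}|J^{*n}|\le M_0f\qquad\text{for every admissible }J.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
  Let $M(z)\bydef\sup_{x\ne o}G_z(x)/f(x)$, so that
  $G_z\le\delta+M(z)f$. If $c_n(x)>0$ then $|x|\le\sqrt d\,Ln$. Hence,
  for $0\le z<z'<z_c$,
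  \[
    M(z)\le M(z')\le M(z)+L^d\sum_n(1+\sqrt d\,n)^{d-2}c_n\bigl((z')^n-z^n\bigr).
  \]
  As $M(0)=0$, the function $M$ is finite and continuous on $[0,z_c)$.
  Since $D$ is admissible and $3\Lambda/4\le1$, \eqref{eq:crude}
  and~\eqref{eq:M0} give $M(3/4)\le M_0$.

  Suppose that $3/4\le z<z_c$ and $M(z)\le3M_0$. Take $\Pi$ from
  Proposition~\ref{prop:pi} with $M=3M_0$, and set
  \[
    \Pi'\bydef\Pi-\Pi(o)\delta,\quad b\bydef1-\Pi(o),\quad
    \lambda\bydef z+\sum_x\Pi'(x),\quad
    J\bydef\frac{zD+\Pi'}\lambda,\quad\theta\bydef\frac\lambda b.
  \]
  Then $b=1+O(L^{-d})$ and $\lambda=z+O(L^{-2d})$, so both are at
  least $1/2$ for large $L$. Moreover
  $|J-D|=\lambda^{-1}|\Pi'-(\lambda-z)D|\lesssim f^3$, so $J$ is
  admissible for large $L$. How large $L$ must be depends only on $d$
  and $h$.

  Equation~\eqref{eq:lace} now reads $bG_z=\delta+\theta J*(bG_z)$.
  Summing over $x$ gives
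  \begin{equation}\label{eq:theta}
    b(1-\theta)\chi(z)=1,
  \end{equation}
  so $0<\theta<1$. Iterating the equation gives
  \begin{equation}\label{eq:series}
    bG_z=\delta+\sum_{n\ge1}\theta^nJ^{*n};
  \end{equation}
  the remainder $\theta^nJ^{*n}*(bG_z)$ tends to zero
  by~\eqref{eq:M0} and $\chi(z)<\infty$. By~\eqref{eq:M0} again,
  $M(z)\le M_0/b\le2M_0$. Thus $M$ takes no value in $(2M_0,3M_0]$ on
  $[3/4,z_c)$. By continuity $M\le2M_0$ on this whole interval, and
  so \eqref{eq:theta} and~\eqref{eq:series} hold throughout it.

  It suffices to prove~\eqref{eq:mf} for $\alpha\le2$. For $x\ne o$,
  Proposition~\ref{prop:llt}, \eqref{eq:sum} and~\eqref{eq:series}
  give
  \[
    bG_z(x)=\sum_{n\ge1}\theta^nq_n(x)+O(|x|^{\alpha-d}),
  \]
  uniformly in $z\in[3/4,z_c)$. Let $z\uparrow z_c$ along a sequence
  on which $b$ and $s$ converge, and keep the same letters for their
  limits. By~\eqref{eq:zc} and~\eqref{eq:theta}, $\theta\to1$. Monotone
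  convergence on the left, and dominated convergence
  using~\eqref{eq:q} on the right, show that the last display holds
  with $z=z_c$ and $\theta=1$. The function $t\mapsto q_t(x)$ is
  unimodal with maximum $O(|x|^{-d})$, so
  \[
    \sum_{n\ge1}q_n(x)=\int_0^\infty q_t(x)\,dt+O(|x|^{-d})
    =\frac{a_d}{s^2|x|^{d-2}}+O(|x|^{-d}).
  \]
  Let $A\bydef\sigma^2/(bs^2)$, which is $1+O(L^{-d})$
  by~\eqref{eq:s}. We have proved
  \[
    G_{z_c}(x)=\frac{Aa_d}{\sigma^2\mnorm x^{d-2}}+O\bigl(\mnorm x^{\alpha-d}\bigr)
  \]
  for $x\ne o$. It also holds for $x=o$, because $G_{z_c}(o)=1$. Since
  $\sigma^2\asymp L^2$, this is~\eqref{eq:mf}.
\end{proof}

\appendix

\section{A uniform local limit theorem}\label{app}

We prove Proposition~\ref{prop:llt}. It is enough to treat finitely
supported symmetric $J$ with $\sum_xJ(x)=1$ and $|J-D|\le2L^df^3$.
Indeed, moving the mass that an admissible kernel has outside a large
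cube to the origin produces such a $J$, and the estimate passes to the
limit as the cube grows. For such $J$ the transform
$\hat J(k)\bydef\sum_xJ(x)\cos(k\cdot x)$ is smooth, \eqref{eq:s}
and~\eqref{eq:q} still hold, and
\begin{equation}\label{eq:J}
  |J(x)|\lesssim L^{-d}\jb x^{-3(d-2)}.
\end{equation}

\subsection{A bound on the Fourier transform}

\begin{lemma}\label{lem:gap}
  For large $L$ and $k\in[-\pi,\pi]^d$, we have
  $|\hat J(k)|\le1-c\min\{L^2|k|^2,1\}$.
\end{lemma}

\begin{proof}
  Since $J-D$ sums to zero,
  \[
    |\hat J(k)-\hat D(k)|\le\sum_x|J(x)-D(x)|\,(1-\cos(k\cdot x))
    \lesssim L^{-d}\min\{L^2|k|^2,1\}.
  \]
  So it suffices to treat $D$. By~\eqref{eq:D} there is a centred cube
  with $\ell\asymp L$ points per side on which $D\ge c\ell^{-d}$,
  except at $o$. The uniform distribution on this cube has transform
  \[
    E(k)=\prod_{i=1}^d\varphi(k_i),\qquad
    \varphi(t)\bydef\frac1\ell\sum_{|j|<\ell/2}\cos(jt)
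    =\frac{\sin(\ell t/2)}{\ell\sin(t/2)}.
  \]
  For $|t|\le2\pi/\ell$ we have $0\le\varphi(t)\le1-c\ell^2t^2$, and
  for $2\pi/\ell\le|t|\le\pi$ we have $|\varphi(t)|\le1/2$. Hence
  $-1/2\le E(k)\le1-c\min\{L^2|k|^2,1\}$. The lemma follows, as
  $1-\hat D\ge c(1-E)$ and $1+\hat D\ge c(1+E-2\ell^{-d})\ge c/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:llt}}

The case $n=1$ follows from~\eqref{eq:J} and~\eqref{eq:q}, so let
$n\ge2$. Put $R\bydef L\sqrt n$, $T\bydef[-\pi R,\pi R]^d$ and
$\beta\bydef s^2/(2dL^2)\asymp1$. We always write $y$ for $x/R$. Let
\[
  \Phi(\xi)\bydef\hat J(\xi/R)=\sum_xJ(x)\cos(\xi\cdot y),\qquad
  \Psi(\xi)\bydef e^{-\beta|\xi|^2/n}.
\]
By Fourier inversion,
\[
  J^{*n}(x)=\int_T\Phi^ne^{-i\xi\cdot y}\frac{d\xi}{(2\pi R)^d},\qquad
  q_n(x)=\int_{\R^d}\Psi^ne^{-i\xi\cdot y}\frac{d\xi}{(2\pi R)^d}.
\]
Let $\partial$ be the derivative in any one coordinate of $\xi$. We
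will show that
\begin{equation}\label{eq:goal}
  \int_{\R^d}\bigl|\mathbf 1_T\,\partial^m(\Phi^n)-\partial^m(\Psi^n)\bigr|\,d\xi
  \lesssim n^{\alpha/2-1},\qquad m\in\{0,d\}.
\end{equation}
This suffices. Indeed, integrate by parts $m$ times in each inversion
formula; there are no boundary terms, as $\Phi^ne^{-i\xi\cdot y}$ is
periodic. Then~\eqref{eq:goal} gives
\[
  |J^{*n}(x)-q_n(x)|\lesssim n^{\alpha/2-1}R^{-d}\min\{1,\|y\|_\infty^{-d}\}
  \lesssim n^{\alpha/2-1}(R+|x|)^{-d}.
\]
The sums that appear below converge because $d\ge5$ implies
\[
  3(d-2)-\tfrac d2>d,\qquad6(d-2)-2d>d,\qquad3(d-2)-(4-\alpha)>d.
\]

\emph{Step 1: the region $|\xi|>\sqrt n$.} Here the contribution of
$\Psi^n=e^{-\beta|\xi|^2}$ to~\eqref{eq:goal} is $O(e^{-cn})$. Since
$|y|\le\jb x$, \eqref{eq:J} and Parseval's identity give
\[
  \|\partial^a\Phi\|_\infty\lesssim1\quad(a\le d/2),\qquad
  \|\partial^a\Phi\|_{L^2(T)}^2\lesssim R^dL^{-d}=n^{d/2}\quad(a\le d).
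\]
By the product rule, $\partial^m(\Phi^n)$ is a sum of $n^m$ products
of $n$ factors. In each product, apply Cauchy--Schwarz to the two
factors carrying the most derivatives. Every other factor carries at
most $d/2$ derivatives. All but at most $d$ of them carry none, and
those are at most $1-c$ in modulus by Lemma~\ref{lem:gap}. So $\Phi^n$
contributes $O(n^{3d/2}e^{-cn})$, which is $O(n^{-1})$.

\emph{Step 2: comparison of $\Phi$ and $\Psi$.} Let
$U(\xi)\bydef\sum_{x\colon|y|>1}J(x)\cos(\xi\cdot y)$ be the part of
$\Phi$ due to long steps. For $|y|>1$, \eqref{eq:J} gives
\[
  |J(x)|\lesssim n^{3-d}R^{-d}|y|^{-3(d-2)}\le n^{-2}R^{-d}|y|^{-3(d-2)}.
\]
Since $R^{-d}\sum_{x\colon|y|>1}|y|^{-\rho}\lesssim1$ for $\rho>d$,
direct summation and Parseval's identity give
\[
  \|\partial^aU\|_\infty\lesssim n^{-2}\quad(a\le d/2),\qquad
  \|\partial^aU\|_{L^2(T)}\lesssim n^{-2}\quad(a\le d).
\]
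Let $V\bydef n^2\sum_{a=0}^d|\partial^aU|$, so that
$\|V\|_{L^2(T)}\lesssim1$, and let
\[
  w_a(\xi)\bydef(1+|\xi|)^4+\ind{a>d/2}V(\xi).
\]
We claim that, for $|\xi|\le\sqrt n$,
\begin{align}
  |\partial^a(\Phi-\Psi)|&\lesssim n^{\alpha/2-2}w_a
  &&(0\le a\le d),\label{eq:diff}\\
  |\partial^a\Phi|+|\partial^a\Psi|&\lesssim n^{-1}w_a
  &&(1\le a\le d).\label{eq:each}
\end{align}
Let $Q(\xi)\bydef1-\beta|\xi|^2/n$. By Taylor's theorem,
$|\partial^a(\Psi-Q)|\lesssim n^{-2}(1+|\xi|)^4$. By the symmetry of
$J$, $Q(\xi)=\sum_xJ(x)(1-\frac12(\xi\cdot y)^2)$, and so
\[
  \Phi-Q-U=\sum_xJ(x)
  \Bigl(\ind{|y|\le1}\cos(\xi\cdot y)-1+\tfrac12(\xi\cdot y)^2\Bigr).
\]
The $a$th derivative of $\cos t-1+t^2/2$ is at most
$|t|^{\max\{4-a,0\}}$ in modulus. Hence $\partial^a$ of the bracket is
bounded by $(1+|\xi|)^4|y|^4$ if $|y|\le1$. If $|y|>1$, it is bounded
by $(1+|\xi|)^2|y|^2$. As $0<\alpha\le2$, it follows
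from~\eqref{eq:J} that
\[
  |\partial^a(\Phi-Q-U)|\le(1+|\xi|)^4\sum_x|J(x)|\,|y|^{4-\alpha}
  \lesssim n^{\alpha/2-2}(1+|\xi|)^4.
\]
Together with $|\partial^aU|\lesssim n^{-2}w_a$, this
proves~\eqref{eq:diff}. Then~\eqref{eq:each} follows, because
$|\partial^a\Psi|\lesssim(1+|\xi|)/n$ for $1\le a\le d$.

\emph{Step 3: the region $|\xi|\le\sqrt n$.} Here
$|\Phi|,\Psi\le e^{-c|\xi|^2/n}$ by Lemma~\ref{lem:gap}. Write
\[
  \Phi^n-\Psi^n=\sum_{i=0}^{n-1}(\Phi-\Psi)\,\Phi^i\,\Psi^{n-1-i},
\]
and apply $\partial^m$ to one summand, regarded as a product of $n$
factors. For each $j\le d$ there are $O(n^j)$ terms in which exactly
$j$ of the last $n-1$ factors are differentiated. In such a term,
bound the first factor by~\eqref{eq:diff} and those $j$ factors
by~\eqref{eq:each}; the resulting $n^{-j}$ cancels the number of
terms. The other $n-1-j$ factors contribute $O(e^{-c|\xi|^2})$, since
$|\xi|^2\le n$. At most one factor carries more than $d/2$
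derivatives, so $V$ occurs at most once. Adding the $n$ summands gives
\[
  |\partial^m(\Phi^n-\Psi^n)|\lesssim
  n^{\alpha/2-1}(1+|\xi|)^{4d+4}\bigl(1+V(\xi)\bigr)e^{-c|\xi|^2}.
\]
By Cauchy--Schwarz and $\|V\|_{L^2(T)}\lesssim1$, the integral of the
right-hand side over $|\xi|\le\sqrt n$ is $O(n^{\alpha/2-1})$. With
Step~1, this proves~\eqref{eq:goal}. \qed

\begin{thebibliography}{99}

\bibitem{BHK} E.~Bolthausen, R.~van der Hofstad and G.~Kozma,
  Lace expansion for dummies,
  \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{54} (2018), 141--153.

\bibitem{BS} D.~Brydges and T.~Spencer,
  Self-avoiding walk in 5 or more dimensions,
  \emph{Comm. Math. Phys.} \textbf{97} (1985), 125--148.

\bibitem{CS} L.-C.~Chen and A.~Sakai,
  Critical two-point functions for long-range statistical-mechanical
  models in high dimensions,
  \emph{Ann. Probab.} \textbf{43} (2015), 639--681.

\bibitem{DMPS} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade,
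  A random walk approach to high-dimensional critical phenomena,
  arXiv:2605.21438.

\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh,
  Further results on the rate of convergence to the connective
  constant of the hypercubical lattice,
  \emph{Quart. J. Math. Oxford} (2) \textbf{13} (1962), 108--110.

\bibitem{HH} A.~Hammond and T.~Helmuth,
  Self-attracting self-avoiding walk,
  \emph{Probab. Theory Related Fields} \textbf{175} (2019), 677--719;
  arXiv:1712.07673.

\bibitem{Hara} T.~Hara,
  Decay of correlations in nearest-neighbor self-avoiding walk,
  percolation, lattice trees and animals,
  \emph{Ann. Probab.} \textbf{36} (2008), 530--593.

\bibitem{HHS} T.~Hara, R.~van der Hofstad and G.~Slade,
  Critical two-point functions and the lace expansion for spread-out
  high-dimensional percolation and related models,
  \emph{Ann. Probab.} \textbf{31} (2003), 349--408.

\bibitem{vdHH} R.~van der Hofstad and M.~Holmes,
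  An expansion for self-interacting random walks, arXiv:0706.0614.

\bibitem{LL} G.~F.~Lawler and V.~Limic,
  \emph{Random Walk: A Modern Introduction},
  Cambridge University Press, 2010.

\bibitem{LS1} Y.~Liu and G.~Slade,
  Gaussian deconvolution and the lace expansion, arXiv:2310.07635.

\bibitem{LS2} Y.~Liu and G.~Slade,
  Gaussian deconvolution and the lace expansion for spread-out models,
  arXiv:2310.07640.

\bibitem{MS} N.~Madras and G.~Slade,
  \emph{The Self-Avoiding Walk}, Birkh\"auser, 1993.

\bibitem{S} G.~Slade,
  A simple convergence proof for the lace expansion,
  \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022), 26--33.

\bibitem{U} D.~Ueltschi,
  A self-avoiding walk with attractive interactions,
  \emph{Probab. Theory Related Fields} \textbf{124} (2002), 189--203.

\end{thebibliography}

\end{document}
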